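# LARGE DEVIATIONS FOR THE RANDOM MOMENT PROBLEM ON AN ARBITRARY COMPACT SET

Claude

*Autonomous unpublished manuscript*

Let $E$ be an infinite compact subset of $\mathbb R^d$. Draw a point uniformly among the moment sequences of order $n$ of probability measures on $E$. We prove that a measure representing this point satisfies a large deviation principle if and only if the Fekete points of $E$ have a limit distribution. The rate function is then the reversed Kullback information with respect to this limit, which is the equilibrium measure for every nonpluripolar set. The case $E=[0,1]$ is due to Gamboa and Lozada-Chang [*Ann. Probab.* **32** (2004) 2819–2837]. We also find the optimal range of speeds in which moderate deviations hold for all $E$. Asymptotic normality is shown to hold in dimension one and to fail, for some sets, in every higher dimension. Canonical moments are replaced by a volume inequality for weighted moment bodies.

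**1. Introduction.** This work is about the behavior of a moment sequence chosen at random on a compact set. Let $E\subset\mathbb R^d$ be compact and infinite, and let $\mathcal P(E)$ be the set of probability measures on $E$, with the weak topology. We write $\mu(g)=\int g\,d\mu$. Let $V_n$ be the space of restrictions to $E$ of real polynomials of degree at most $n$, and set $N_n=\dim V_n$. The moments of $\mu$ up to order $n$ are encoded by the linear form $c^{(n)}(\mu):g\mapsto\mu(g)$ on $V_n$. The $n$th moment space is

$$M_n=\{c^{(n)}(\mu):\mu\in\mathcal P(E)\}.$$

It is a convex body in the hyperplane $\{c\in V_n^*:c(1)=1\}$, so it carries a uniform probability. Throughout, $\mu_n$ is any random element of $\mathcal P(E)$ such that $Z_n=c^{(n)}(\mu_n)$ is uniform on $M_n$.

For $E=[0,1]$, Chang, Kemperman and Studden (1993) proved that the first moments of $\mu_n$ approach those of the arcsine law, with Gaussian fluctuations. Gamboa and Lozada-Chang (2004) obtained moderate deviations and, for the upper canonical representation of $Z_n$, a large deviation principle (LDP). Its rate function is the reversed Kullback information with respect to the arcsine law.

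Lozada-Chang (2005) treated the circle. He also studied a model on the simplex whose reference measure is uniform. That model differs from the present one, in which the one-dimensional simplex already gives the arcsine law. Later work concerns spectral measures of random matrices [Gamboa and Rouault (2010)], matrix moments [Gamboa, Nagel, Rouault and Wagener (2012)], unbounded intervals [Dette and Nagel (2012)], and other distributions or constraints on the moment space of an interval [Dette, Tomecki and Venker (2018, 2020)]. These studies rest on explicit coordinates, such as canonical moments, which turn the random point into independent variables. We know of no limit theorem for $Z_n$, even a law of large numbers, when $E$ is a square or a union of two intervals.

Our main result settles the large deviation problem for every $E$. Let $\tau_n$ be the empirical measure of a set of Fekete points of order $n$. Then $(\mu_n)$ satisfies an LDP with speed $N_n$ exactly when $\tau_n$ has a limit $\nu$, and in that case, informally,

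$$\mathbb P(\mu_n\in A)\approx\exp\Big(-N_n\inf_{\mu\in A}K(\nu,\mu)\Big),$$

where $K$ is the Kullback information. By a theorem of Berman, Boucksom and Witt Nyström (2011), the limit exists for all nonpluripolar sets and is the equilibrium measure.

The proof uses no formula for $M_n$. We attach to each weight $e^\psi$ on $E$ a convex body and show that its log-volume is almost affine in $\psi$ (Proposition 4.5). The only input is that multiplication by a fixed polynomial raises the dimension of $V_n$ by $o(N_n)$.

Several ingredients have a history. Convexity of the log-volume is essentially the dual logarithmic Brunn–Minkowski inequality of Saroglou (2016). Varying a weight in the volume of a ball of polynomials is the method of Berman and Boucksom (2010). Small dimension growth is the Følner condition behind Szegő-type theorems in Hilbert space [Bédos (1997)], and a similar finite rank argument gives concentration for orthogonal polynomial ensembles [Breuer and Duits (2014)]. To our knowledge, Proposition 4.5 is new.

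The results are stated in Section 2. Section 3 gives an application to the volume of the sections of $M_n$. Section 4 contains the proofs and opens with the weighted moment bodies.

## 2. Main results.

2.1. *Large deviations.* Random variables $X_n$ in a metric space satisfy an LDP with speed $a_n\to\infty$ and rate function $I$ if $I\ge0$ is lower semicontinuous and, for every Borel set $A$,

$$-\inf_{\operatorname{int}A}I\le\liminf_n\frac1{a_n}\ln\mathbb P(X_n\in A)\le\limsup_n\frac1{a_n}\ln\mathbb P(X_n\in A)\le-\inf_{\operatorname{clo}A}I.$$

The rate function is unique. It is called good if its level sets are compact, which is automatic on $\mathcal P(E)$. We use the contraction principle, exponential equivalence and the Gärtner–Ellis theorem as in Dembo and Zeitouni (1998).

2.2. *Reversed Kullback information.* For $\nu,\mu\in\mathcal P(E)$, let $\mu=h\nu+\mu_s$ be the Lebesgue decomposition of $\mu$ with respect to $\nu$. Then

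$$K(\nu,\mu)=-\int\ln h\,d\nu=\sup_{w\in C(E),\,w>0}\{\nu(\ln w)-\ln\mu(w)\}.\tag{1}$$

The second expression is the Donsker–Varadhan formula. The function $K(\nu,\cdot)$ is convex and lower semicontinuous, and vanishes only at $\nu$.

2.3. *Polynomials and Fekete points.* For large $n$, $N_n$ is a polynomial in $n$. Its degree $m\in\{1,\dots,d\}$ is the dimension of the Zariski closure of $E$ [Cox, Little and O'Shea (2015), Chapter 9]. We call $m$ the dimension of $E$. For fixed $k$,

$$N_n\asymp n^m,\qquad N_{n+k}-N_n=O(n^{m-1}).\tag{2}$$

Points $x_1,\dots,x_{N_n}\in E$ are *Fekete points* if they maximize $|\det(g_i(x_j))|$, where $(g_i)$ is a basis of $V_n$. We choose such points for each $n$ and set $\tau_n=N_n^{-1}\sum_j\delta_{x_j}$.

Suppose that $E$ is not pluripolar in $\mathbb C^d$. This holds if $E$ has positive Lebesgue measure in $\mathbb R^d$, and for $d=1$ it means positive logarithmic capacity. The *equilibrium measure* $\nu_E$ is then the normalized Monge–Ampère measure of the regularized extremal function of $E$. For $d=1$ it is the minimizer of the logarithmic energy.

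THEOREM 2.1 [Berman, Boucksom and Witt Nyström (2011), Theorem A]. *If $E$ is not pluripolar, then $\tau_n\to\nu_E$.*

2.4. *Large deviations for $\mu_n$.* Here is the main result.

THEOREM 2.2. *Let $E\subset\mathbb R^d$ be any infinite compact set.*

(i) *Along any subsequence on which $\tau_n\to\nu$, $(\mu_n)$ satisfies an LDP with speed $N_n$ and convex good rate function $K(\nu,\cdot)$.*

(ii) *The following are equivalent: $(\mu_n)$ satisfies an LDP with speed $N_n$; $(\mu_n)$ converges in probability to a deterministic measure; $(\tau_n)$ converges.*

COROLLARY 2.3. *If $E$ is not pluripolar, then $(\mu_n)$ satisfies an LDP with speed $\binom{n+d}{d}$ and rate function $K(\nu_E,\cdot)$.*

For $E=[0,1]$ this is Theorem 2.3 of Gamboa and Lozada-Chang (2004). On a cube, $\nu_E$ is a product of arcsine laws. On the unit ball, its density is proportional to $(1-|x|^2)^{-1/2}$ [Bedford and Taylor (1986)]. No regularity of $E$ is needed, and the support of $\nu_E$ may be smaller than $E$.

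Theorem 2.2 will be deduced from a statement on general moment problems, in which $M_n$, $Z_n$ and $\mu_n$ are defined as before.

THEOREM 2.4. *Let $E$ be a compact metric space. Let $(V_n)$ be an increasing sequence of finite-dimensional subspaces of $C(E)$ containing the constants, with dense union $\mathcal A$ and $N_n=\dim V_n\to\infty$. Assume that*

$$\dim(V_n+gV_n)=N_n+o(N_n)\qquad\text{for every }g\in\mathcal A.\tag{3}$$

*Then* (i) *and* (ii) *of Theorem 2.2 hold with the mean measure $\mathbb E\mu_n$ in place of $\tau_n$.*

REMARK 2.1. Condition (3) cannot be omitted. On $E=\{-1,1\}\times[0,1]$, with coordinates $(t,y)$, take
$$V_n=\{p(y)+tq(y):\deg p\le n^2,\ \deg q\le n\}.$$
Let $\mu^+$ be the image of $\mu$ under $(t,y)\mapsto(1,y)$. The map $\mu\mapsto\frac14\mu+\frac34\mu^+$ induces an affine map of $M_n$ into $M_n\cap\{c(t)\ge\frac12\}$, with Jacobian $4^{-n-1}$. Hence $\mathbb P(Z_n(t)\ge\frac12)\ge e^{-o(N_n)}$, and likewise for $-Z_n(t)$. So no rate function can have a unique zero.

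2.5. *Moderate deviations and asymptotic normality.* We return to polynomials and assume that $\tau_n\to\nu$. Otherwise, the next theorem holds along subsequences. Fix polynomials $g_1,\dots,g_l$ and set

$$\xi_n=\big(Z_n(g_i)-\mathbb EZ_n(g_i)\big)_{i\le l},\qquad\Sigma=\big(\nu(g_ig_j)-\nu(g_i)\nu(g_j)\big)_{i,j\le l}.$$

THEOREM 2.5. (i) *Let $a_n\to\infty$ satisfy $a_n=o(N_n)$ and $a_n/n^{m-2}\to\infty$. Then $(\sqrt{N_n/a_n}\,\xi_n)$ satisfies an LDP with speed $a_n$ and good rate function*
$$J(x)=\sup_{\lambda\in\mathbb R^l}\{\langle\lambda,x\rangle-\tfrac12\lambda^T\Sigma\lambda\}.$$

(ii) *If $m=1$, then $\sqrt{N_n}\,\xi_n$ converges in law to $\mathcal N(0,\Sigma)$.*

(iii) *If $m\ge2$, then $(n\xi_n)$ is tight.*

For $m\le2$, part (i) covers the whole moderate range. The next result shows that the restrictions in Theorem 2.5 are necessary, and that the conditions of Theorem 2.2(ii) can fail.

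THEOREM 2.6. (i) *For each $m\ge2$, there are a compact set of dimension $m$, for which $\tau_n$ converges, and a linear function $g$ such that $\mathbb EZ_n(g)=0$, $\nu(g^2)=1$ and*

$$nZ_n(g)\longrightarrow\frac m2\,U+\mathbf 1_{\{m=2\}}\,G\qquad\text{in law}.$$

*Here $U$ is uniform on $[-1,1]$ and $G$ is an independent standard Gaussian variable.*

(ii) *There is an infinite compact subset of $\mathbb R$ for which $(\mu_n)$ satisfies no LDP with speed $N_n$.*

In example (i) the limit is not Gaussian. Moreover, $\sqrt{N_n/a_n}\,Z_n(g)$ tends to $0$ in probability only if $a_n/n^{m-2}\to\infty$. So Theorem 2.5(i) fails for all other moderate speeds.

REMARK 2.2. Theorem 2.5 is centered at the mean, and we prove no rate for the convergence of this mean to the moments of $\nu$. We also leave open whether asymptotic normality holds for regular sets of dimension at least two, such as the square.

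**3. On the volume of the set of moment sequences having the same first moments.** For $c\in M_k$ and $n>k$, let $M_n(c)$ be the set of points of $M_n$ whose restriction to $V_k$ is $c$. We compute volumes in the coordinates given by nested bases of the spaces $V_n$, starting with the function $1$.

THEOREM 3.1. *Assume that $\tau_n\to\nu$. For $c\in\operatorname{int}M_k$,*

$$\lim_{n\to\infty}\left(\frac{\operatorname{vol}_{N_n-N_k}M_n(c)}{\operatorname{vol}_{N_n-1}M_n}\right)^{1/N_n}=e^{-I_k(c)},\qquad I_k(c)=\min\{K(\nu,\mu):c^{(k)}(\mu)=c\}.$$

On $[0,1]$, $e^{-I_k(c)}$ is $4^k$ times the length of the range of the $(k+1)$th moment [Gamboa and Lozada-Chang (2004), Theorem 3.1]. Finer asymptotics for that case are in Dette, Tomecki and Venker (2020).

## 4. Proofs.

4.1. *Weighted moment bodies.* In Sections 4.1–4.3, $E$ is a compact metric space and $\|\cdot\|$ is the supremum norm. Let $V\subset C(E)$ be a subspace of finite dimension $N\ge1$. The evaluations $e_x\in V^*$, $x\in E$, span $V^*$. Let $\mathcal C_V$ be the convex cone they generate. For $\psi\in C(E)$, set

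$$B_V(\psi)=\operatorname{conv}\big(\{0\}\cup\{e^{\psi(x)}e_x:x\in E\}\big),\qquad F_V(\psi)=\ln\big(N!\operatorname{vol}B_V(\psi)\big).$$

The choice of Lebesgue measure on $V^*$ only adds a constant to $F_V$.

LEMMA 4.1. (a) *$F_V$ is nondecreasing, and $F_V(\psi+s)=F_V(\psi)+Ns$ for $s\in\mathbb R$. In particular, $F_V$ is $N$-Lipschitz.*

(b) *For $u\in C(E)$, $F_{e^uV}(\psi)-F_V(\psi+u)$ does not depend on $\psi$.*

(c) *If $w=e^{-\psi}\in V$, then $e^{F_V(\psi)}=\int_{\mathcal C_V}e^{-c(w)}\,dc$.*

PROOF. Part (a) holds because $B_V(\psi)$ contains $0$. For (b), the transpose of the isomorphism $p\mapsto e^up$ from $V$ to $e^uV$ maps $B_{e^uV}(\psi)$ onto $B_V(\psi+u)$. In (c), $B_V(\psi)=\{c\in\mathcal C_V:c(w)\le1\}$, so the integral equals $\operatorname{vol}B_V(\psi)\int_0^\infty s^Ne^{-s}\,ds$. □

We shall twice reduce to a finite set $E$, as follows. Let $E_j$ be increasing finite sets with dense union. For large $j$, restriction to $E_j$ is injective on $V$. The bodies built on $E_j$ increase to a dense convex subset of $B_V(\psi)$. Hence the corresponding functions converge pointwise to $F_V$.

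Suppose that $E$ is finite, and fix $\psi$. Triangulate, without new vertices, the facets of the polytope $B_V(\psi)$ that do not contain $0$. This gives a family $\mathcal T$ of subsets $S\subset E$ with three properties:

- each $(e_x)_{x\in S}$ is a basis of $V^*$;
- the cones $\mathcal C_S$ generated by these bases cover $\mathcal C_V$ and have disjoint interiors;
- the simplices $\operatorname{conv}(0,e^{\psi(x)}e_x:x\in S)$ cover $B_V(\psi)$.

For another function $\psi'$, the simplex $\operatorname{conv}(0,e^{\psi'(x)}e_x:x\in S)$ lies in $B_V(\psi')\cap\mathcal C_S$. Therefore, with $d_S=|\det(e_x)_{x\in S}|$,

$$e^{F_V(\psi')}\ge\sum_{S\in\mathcal T}d_S\exp\Big(\sum_{x\in S}\psi'(x)\Big),\qquad\text{with equality for }\psi'=\psi.\tag{4}$$

LEMMA 4.2 [compare Saroglou (2016)]. *$F_V$ is convex.*

PROOF. For finite $E$, (4) shows that $F_V$ is a supremum of convex functions. The general case follows by approximation. □

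4.2. *The log-volume is almost affine.* Fix $u\in C(E)$ and write

$$D_V(\psi)=F_V(\psi+u)-F_V(\psi),\qquad\Delta_V(\psi)=F_V(\psi+u)+F_V(\psi-u)-2F_V(\psi)\ge0.$$

In the next two lemmas, $W\ne\{0\}$ is a subspace of $V$ of codimension $r$, and $\pi:V^*\to W^*$ is the restriction map. Both lemmas are trivial for $r=0$, so we assume $r\ge1$ in the proofs.

LEMMA 4.3. *For all $\psi$, $|D_V(\psi)-D_W(\psi)|\le r\|u\|+\ln\binom Nr$.*

PROOF. We have $\pi B_V(\psi)=B_W(\psi)$. Let $v(\psi)$ be the largest $r$-dimensional volume of a fiber of $\pi$ in $B_V(\psi)$. Fubini's theorem and the section–projection inequality of Rogers and Shephard (1958) give

$$\binom Nr^{-1}v(\psi)\operatorname{vol}B_W(\psi)\le\operatorname{vol}B_V(\psi)\le v(\psi)\operatorname{vol}B_W(\psi).$$

Each of $B_V(\psi)$ and $B_V(\psi+u)$ is contained in $e^{\|u\|}$ times the other. So $|\ln v(\psi+u)-\ln v(\psi)|\le r\|u\|$, and the lemma follows. □

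The binomial coefficient costs a logarithmic factor, which would spoil the range in Theorem 2.5. We shall therefore use Lemma 4.3 only for $r\le2$, and rely on the next lemma for larger $r$. Its last step is the usual argument behind Borell's comparison of moments for log-concave measures.

LEMMA 4.4. *Let $E$ be finite, and assume that $w=e^{-\psi}$ and $w'=e^{-\psi-u}$ belong to $W$. Then*

$$D_W(\psi)-D_V(\psi)\le r(\|u\|+\ln4)+\tfrac14\Delta_W(\psi).$$

PROOF. For $y\in\mathcal C_W$, set $H(y)=\operatorname{vol}_r(\mathcal C_V\cap\pi^{-1}y)^{1/r}$. This is finite, because $W$ contains a positive function. For $s>0$ and $y'\in\mathcal C_W$,

$$H(sy)=sH(y),\qquad H(y+y')\ge H(y).\tag{5}$$

Indeed, the fiber over $y+y'$ contains a translate of the fiber over $y$. Let $P$ and $P'$ be the probability measures on $\mathcal C_W$ with densities proportional to $e^{-y(w)}$ and $e^{-y(w')}$. By Lemma 4.1(c) and Fubini's theorem,

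$$D_W(\psi)-D_V(\psi)=\ln\int H^r\,dP-\ln\int H^r\,dP'.\tag{6}$$

Take the family $\mathcal T$ associated with $W$ and $\psi$. On the interior of each cone $\mathcal C_S$, define

$$T\Big(\sum_{x\in S}s_xe_x\Big)=\sum_{x\in S}s_xe^{u(x)}e_x,\qquad L=\sum_{x\in S}u(x).$$

The map $T$ is a bijection of each open cone onto itself, with Jacobian $e^L$, and $(Ty)(w')=y(w)$. Thus, for a Borel subset $A$ of the union of these open cones,

$$P'(TA)=e^{F_W(\psi)-F_W(\psi+u)}\int_Ae^L\,dP.$$

Also $P(\mathcal C_S)=d_S\exp(\sum_{x\in S}\psi(x)-F_W(\psi))$. So (4) gives

$$\int e^{-L}\,dP\le e^{F_W(\psi-u)-F_W(\psi)}.$$

By the Cauchy–Schwarz inequality, $P(A)^2\le\int_Ae^L\,dP\int e^{-L}\,dP$. Hence

$$P'(TA)\ge e^{-\Delta_W(\psi)}P(A)^2.$$

Since $Ty-e^{-\|u\|}y\in\mathcal C_W$, (5) gives $H(Ty)\ge e^{-\|u\|}H(y)$. Consequently, for $s>0$,

$$P'(H\ge e^{-\|u\|}s)\ge e^{-\Delta_W(\psi)}P(H\ge s)^2.$$

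By (5) again, $\{H\ge s/4\}\supset\frac14\{H\ge s\}+\frac34\mathcal C_W$. The density of $P'$ is log-concave, so the Prékopa–Leindler inequality yields $P'(H\ge s/4)\ge P'(H\ge s)^{1/4}$. Combining the two bounds,

$$P'\big(H\ge\tfrac14e^{-\|u\|}s\big)\ge e^{-\Delta_W(\psi)/4}P(H\ge s)^{1/2}\ge e^{-\Delta_W(\psi)/4}P(H\ge s).$$

Integrate against $rs^{r-1}\,ds$ and use (6). □

PROPOSITION 4.5. *Let $W\subset C(E)$ have finite dimension $N\ge1$, let $u\in C(E)$, and set $r=\dim(W+e^uW)-N$. Then, for every $\psi\in C(E)$,*

$$0\le F_W(\psi+u)+F_W(\psi-u)-2F_W(\psi)\le4r(\|u\|+\ln4)+20\big(\|u\|+\ln(2N+2)\big).$$

PROOF. We may assume that $E$ is finite. Set

$$V=W+e^uW,\qquad\kappa=\sup_\psi\Delta_W(\psi),\qquad\eta=2\|u\|+2\ln(2N+2).$$

By Lemma 4.1(a), $\kappa$ is finite. Let $W'$ be either $W$ or $e^uW$. It has codimension $r$ in $V$, and $\sup\Delta_{W'}=\kappa$ by Lemma 4.1(b).

Fix $\psi$. Let $W^+$ and $V^+$ be obtained by adjoining $e^{-\psi}$ and $e^{-\psi-u}$ to $W'$ and $V$. Their dimensions are at most $2N+2$. By Lemma 4.3, on all of $C(E)$,

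$$|D_{W^+}-D_{W'}|\le\eta,\qquad|D_{V^+}-D_V|\le\eta.$$

In particular, $\Delta_{W^+}\le\kappa+2\eta$. The codimension of $W^+$ in $V^+$ is at most $r$. Apply Lemma 4.4 to this pair, first with $(\psi,u)$ and then with $(\psi+u,-u)$. We obtain

$$|D_{V^+}(\psi)-D_{W^+}(\psi)|\le r(\|u\|+\ln4)+\tfrac14(\kappa+2\eta),$$

and therefore

$$|D_V(\psi)-D_{W'}(\psi)|\le r(\|u\|+\ln4)+\tfrac14\kappa+\tfrac52\eta.$$

This holds for both choices of $W'$. By Lemma 4.1(b),

$$\Delta_W(\psi+u)=D_{e^uW}(\psi)-D_W(\psi)\le2r(\|u\|+\ln4)+\tfrac12\kappa+5\eta.$$

Take the supremum over $\psi$ and move $\kappa/2$ to the left-hand side. □

4.3. *Proof of Theorem* 2.4. We write $N=N_n$ and $F_n=F_{V_n}$. Let $\mathcal A_+$ be the set of strictly positive elements of $\mathcal A$.

4.3.1. *Negative moments.* Let $\Gamma_n$ have the gamma law of shape $N$ and scale $1$, independent of $Z_n$. Then $Y_n=\Gamma_nZ_n$ has density proportional to $e^{-c(1)}$ on $\mathcal C_{V_n}$. By Lemma 4.1(c), for $w\in V_n$ with $w>0$,

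$$\mathbb E\,Z_n(w)^{-N}=\mathbb E\,e^{Y_n(1-w)}=e^{F_n(-\ln w)-F_n(0)}.\tag{7}$$

The continuous convex function $F_n$ has a subgradient at $0$. By Lemma 4.1(a), this linear form is positive and has mass $N$. We write it as $N\nu_n$, with $\nu_n\in\mathcal P(E)$. The function

$$R_n(\psi)=F_n(\psi)-F_n(0)-N\nu_n(\psi)$$

is convex and nonnegative, and $R_n(0)=0$. Equation (7) becomes

$$\ln\mathbb E\,Z_n(w)^{-N}+N\nu_n(\ln w)=R_n(-\ln w).\tag{8}$$

For $w=1-sg$ with $g\in V_n$, the left-hand side is differentiable in $s$ and minimal at $s=0$. Hence $\nu_n(g)=\mathbb EZ_n(g)$. So $(\nu_n)$ and $(\mathbb E\mu_n)$ have the same limits along subsequences.

Let $w\in\mathcal A_+$. Proposition 4.5 and (3) give $R_n(\ln w)+R_n(-\ln w)=o(N)$. From now on we work along a subsequence on which $\nu_n\to\nu$, and write $I=K(\nu,\cdot)$. By (8),

$$\lim_n\frac1N\ln\mathbb E\,\mu_n(w)^{-N}=-\nu(\ln w),\qquad w\in\mathcal A_+.\tag{9}$$

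4.3.2. *Upper bound.* Let $\mu\in\mathcal P(E)$, $w\in\mathcal A_+$ and $\delta>0$. The set $O=\{\mu':\mu'(w)<e^\delta\mu(w)\}$ is a neighborhood of $\mu$. Markov's inequality and (9) give

$$\limsup_n\frac1N\ln\mathbb P(\mu_n\in O)\le\delta+\ln\mu(w)-\nu(\ln w).$$

By density, the supremum in (1) may be restricted to $\mathcal A_+$. Since $\mathcal P(E)$ is compact, a finite covering yields the upper bound for closed sets.

4.3.3. *Lower bound.* We must show that, for every $\mu$ with $I(\mu)<\infty$ and every open set $O\ni\mu$,

$$\liminf_n\frac1N\ln\mathbb P(\mu_n\in O)\ge-I(\mu).\tag{10}$$

First take $\mu=\mu^w:=w^{-1}\nu/\nu(w^{-1})$, with $w\in\mathcal A_+$. By (1), for all $\mu'$,

$$I(\mu')+\ln\mu'(w)=\nu(\ln w)+K\big(\nu,w\mu'/\mu'(w)\big).$$

This lower semicontinuous function of $\mu'$ attains its minimum $\nu(\ln w)$ only at $\mu^w$. Cover the complement of $O$ by finitely many closed subsets on which $\ln\mu'(w)$ is nearly constant. The upper bound then gives

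$$\limsup_n\frac1N\ln\mathbb E\big[\mu_n(w)^{-N}\mathbf 1_{\{\mu_n\notin O\}}\big]\le-\min_{\mu'\notin O}\{I(\mu')+\ln\mu'(w)\}<-\nu(\ln w).$$

So (9) remains true when the expectation is restricted to $\{\mu_n\in O\}$. Shrink $O$ so that $\mu'(w)\ge e^{-\delta}\mu^w(w)$ on $O$. The left-hand side of (10) is then at least

$$-\delta+\ln\mu^w(w)-\nu(\ln w)=-\delta-I(\mu^w).$$

Letting $\delta\to0$ proves (10) for $\mu^w$.

Next take $\mu=h\nu$. For $\delta>0$, set $\mu^\delta=(\mu+\delta\nu)/(1+\delta)$. By convexity, $I(\mu^\delta)\le I(\mu)$. Approximate $h+\delta$ in $L^1(\nu)$ by continuous functions bounded below by $\delta$, and these uniformly by functions $1/w$ with $w\in\mathcal A_+$. The logarithm is Lipschitz on $[\delta/2,\infty)$. We thus get a sequence with $\mu^{w_j}\to\mu^\delta$ and $I(\mu^{w_j})\to I(\mu^\delta)$. As $\mu^\delta\in O$ for small $\delta$, (10) follows.

Finally, take $\mu=h\nu+\mu_s$ with $\mu_s\ne0$, and set $\alpha=\nu(h)\in(0,1)$. Then $\mu=\alpha\mu'+(1-\alpha)\sigma$, where $\mu'=h\nu/\alpha$ and $\sigma\in\mathcal P(E)$. Moreover, $I(\mu)=I(\mu')-\ln\alpha$. We may assume that
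$$O=\{\zeta:|\zeta(g_i)-\mu(g_i)|<\varepsilon,\ i\le l\},\qquad g_i\in\mathcal A.$$
Define $O'$ in the same way around $\mu'$. For large $n$, the events $\{\mu_n\in O\}$ and $\{\mu_n\in O'\}$ depend only on $Z_n$. The homothety $c\mapsto\alpha c+(1-\alpha)c^{(n)}(\sigma)$ maps $M_n$ into itself, sends the second event into the first, and multiplies volumes by $\alpha^{N-1}$. Hence $\mathbb P(\mu_n\in O)\ge\alpha^N\mathbb P(\mu_n\in O')$. This proves (10), and so part (i).

For part (ii), convergence of $(\nu_n)$ gives the LDP, and hence convergence in probability. Conversely, let $\nu$ be any limit point of $(\nu_n)$. By (i), an LDP for the whole sequence must have rate function $K(\nu,\cdot)$, and a limit in probability must equal $\nu$. In both cases $\nu$ is uniquely determined, so $(\nu_n)$ converges. □

4.4. *Proof of Theorem* 2.2. Polynomials are dense in $C(E)$, and (3) follows from (2). By Theorem 2.4, it suffices to show that $\tau_n-\nu_n\to0$ weakly. Set

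$$\rho_n=n^{m-1}+\ln n.$$

For $f\in\mathcal A_+$ and $u=\ln f$, Proposition 4.5 and (2) give, for $n\ge2$,

$$\sup_\psi\{F_n(\psi+u)+F_n(\psi-u)-2F_n(\psi)\}\le C\rho_n,\tag{11}$$

where $C$ depends only on $E$, $\deg f$ and an upper bound for $\|u\|$.

Let $x_1,\dots,x_N$ be the Fekete points, and set $\Phi=\ln|\det(e_{x_j})|$. The body $B_{V_n}(\psi)$ contains the simplex with vertices $0$ and $e^{\psi(x_j)}e_{x_j}$. So $F_n(\psi)\ge\Phi+N\tau_n(\psi)$. By Cramer's rule and maximality, $B_{V_n}(0)\subset\sum_j[-1,1]e_{x_j}$. So $F_n(0)\le\Phi+N\ln(2N)$. Subtracting,

$$N(\tau_n-\nu_n)(\psi)\le R_n(\psi)+N\ln(2N).$$

For an integer $q\ge1$, sum (11) at the points $\psi=ju$, $|j|<q$, with weights $q-|j|$. This gives $R_n(qu)+R_n(-qu)\le Cq^2\rho_n$. Taking $\psi=\pm qu$ above, we find

$$|\tau_n(u)-\nu_n(u)|\le\frac{Cq\rho_n}N+\frac{\ln(2N)}q.$$

For $q=\lceil\sqrt n\rceil$, the right-hand side tends to $0$. The functions $\ln f$, $f\in\mathcal A_+$, are dense in $C(E)$, so the theorem is proved. □

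Corollary 2.3 follows from Theorems 2.1 and 2.2, since no nonzero polynomial vanishes on a nonpluripolar set.

4.5. *Proof of Theorem* 2.5.

LEMMA 4.6. *Fix $k$. For $n\ge\max(k,2)$, $g\in V_k$ with $\|g\|\le1$, and $|s|\le\frac14$,*

$$\Big|\ln\mathbb Ee^{sY_n(g)}-N\nu_n\big(sg+\tfrac12s^2g^2\big)\Big|\le C(|s|\rho_n+N|s|^3),$$

*where $C$ depends only on $E$ and $k$.*

PROOF. Let $p\in V_{2k}$ with $\|p\|\le1$. The polynomial

$$f_\theta=\big|1+\tfrac12e^{i\theta}p\big|^2=1+p\cos\theta+\tfrac14p^2$$

belongs to $V_{4k}$ and takes its values in $[\frac14,\frac94]$. Expanding the logarithm, we get

$$\frac p2=\frac1{2\pi}\int_0^{2\pi}\cos\theta\,\ln f_\theta\,d\theta.$$

By (11), $R_n(\pm\ln f_\theta)\le C\rho_n$, uniformly in $\theta$ and $p$. Since $R_n$ is convex and vanishes at $0$, Jensen's inequality gives $R_n(p/2)\le C\rho_n$. Hence $R_n(sp)\le2C|s|\rho_n$ for $|s|\le\frac12$. It follows that

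$$0\le R_n\big(sg+\tfrac12s^2g^2\big)\le\tfrac12R_n(2sg)+\tfrac12R_n(s^2g^2)\le3C|s|\rho_n.$$

By (7), $\ln\mathbb Ee^{sY_n(g)}=F_n(-\ln(1-sg))-F_n(0)$. We conclude because $F_n$ is $N$-Lipschitz and $\|\ln(1-sg)+sg+\frac12s^2g^2\|\le|s|^3$. □

For $\lambda\in\mathbb R^l$, set $g=\sum_i\lambda_i(g_i-\nu_n(g_i))$. Its norm is bounded in $n$, and for large $n$,

$$\nu_n(g)=0,\qquad\nu_n(g^2)=\lambda^T\Sigma\lambda+o(1),\qquad Y_n(g)=\Gamma_n\langle\lambda,\xi_n\rangle.$$

Let $X_n=\Gamma_n\xi_n/\sqrt{Na_n}$. After rescaling $g$ by a constant, Lemma 4.6 with $s=\sqrt{a_n/N}$ gives

$$\frac1{a_n}\ln\mathbb Ee^{a_n\langle\lambda,X_n\rangle}=\frac12\lambda^T\Sigma\lambda+o(1)+O\Big(\frac{\rho_n}{\sqrt{Na_n}}+\sqrt{\frac{a_n}N}\Big).\tag{12}$$

Under the assumptions of (i), the error tends to $0$. By the Gärtner–Ellis theorem, $(X_n)$ satisfies the announced LDP. Now $\sqrt{N/a_n}\,\xi_n=(N/\Gamma_n)X_n$, and for $\varepsilon,\delta>0$,

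$$\mathbb P\big(|N/\Gamma_n-1|\,|X_n|>\varepsilon\big)\le\mathbb P(|N/\Gamma_n-1|>\delta)+\mathbb P(|X_n|>\varepsilon/\delta).$$

The first term on the right is exponentially small in $N$, and $a_n=o(N)$. The exponential decay rate of the second, at speed $a_n$, tends to infinity as $\delta\to0$, because $J$ is good. The two sequences are thus exponentially equivalent, which proves (i).

If $m=1$, the error in (12) also tends to $0$ for $a_n=1$. So $X_n$ converges in law to $\mathcal N(0,\Sigma)$. Since $\Gamma_n/N\to1$ in probability, (ii) follows.

If $m\ge2$, then $N=O(\rho_n^2)$. Lemma 4.6 with $s=1/\rho_n$ shows that the Laplace transforms of $\Gamma_n\xi_n/\rho_n$ are bounded at each $\lambda$. As $N/\rho_n\asymp n$, this gives (iii). □

4.6. *Proof of Theorem* 2.6. (i) Let $h_n=\binom{n+m}m$ and $r_n=h_n-h_{n-1}$. We build sets $S_0=\{0\}\subset S_1\subset\cdots\subset\mathbb R^m$ such that:

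- $S_n$ has $h_n$ points and is unisolvent for polynomials of degree at most $n$;
- $S_n\setminus S_{n-1}$ lies in the ball of center $0$ and radius $\varepsilon_n\le\varepsilon_{n-1}/2$.

This is possible for any $\varepsilon_n>0$. Indeed, the evaluations at the points of a ball span the dual of the polynomial space, so they complete the independent evaluations at $S_{n-1}$ to a basis.

Let $E=\{-1,1\}\times\bigcup_nS_n$, with coordinates $(t,z)$, and take $g=t$. This set is compact. Let $(\ell_{n,y})_{y\in S_n}$ be the Lagrange basis of $S_n$. Since $t^2=1$, the functions $\ell_{n,y}$ and $t\ell_{n-1,y}$ form a basis of $V_n$. So $N_n=h_n+h_{n-1}$, and $E$ has dimension $m$. We use the coordinates

$$\alpha_y=c(\ell_{n,y})\quad(y\in S_n),\qquad\beta_y=c(t\ell_{n-1,y})\quad(y\in S_{n-1}).$$

Then $c(1)=\sum\alpha_y$ and $c(t)=\sum\beta_y$. Denote unit vectors by $\mathbf e_y$. The coordinates $(\alpha,\beta)$ of the evaluation at $(t,z)$ are:

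- equal to $(\mathbf e_z,t\mathbf e_z)$ if $z\in S_{n-1}$;
- arbitrarily close to $(\mathbf e_z,t\mathbf e_0)$ if $z\in S_n\setminus S_{n-1}$, provided $\varepsilon_n$ is small enough given $S_{n-1}$;
- arbitrarily close to $(\mathbf e_0,t\mathbf e_0)$ if $z\notin S_n$, provided $\varepsilon_{n+1}$ is small enough given $S_n$.

Set $T_n=\{0\}\cup(S_n\setminus S_{n-1})$. The convex hull of these limiting vectors is

$$Q_n=\Big\{\alpha\ge0,\ \sum\alpha_y=1,\ |\beta_y|\le\alpha_y\ (y\in S_{n-1}\setminus\{0\}),\ |\beta_0|\le\sum_{y\in T_n}\alpha_y\Big\}.$$

This polytope has dimension $N_n-1$ and, up to labels, depends only on $n$ and $m$. Choosing the $\varepsilon_n$ inductively, we can make $M_n$ so close to $Q_n$ in Hausdorff distance that their uniform laws differ by at most $1/n$ in total variation. It therefore suffices to find the limit law when $Z_n$ is uniform on $Q_n$.

In that case, $\Gamma_nZ_n$ has density proportional to $e^{-\sum\alpha_y}$ on the cone over $Q_n$, and this density factorizes. For $y\in S_{n-1}\setminus\{0\}$, the variables $(\alpha_y\pm\beta_y)/2$ are independent standard exponentials. The sum $A_n=\sum_{y\in T_n}\alpha_y$ has the gamma law of shape $r_n+2$, and $\beta_0/A_n$ is uniform on $[-1,1]$ and independent of $A_n$. Hence

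$$\Gamma_nZ_n(t)\overset{\mathcal L}{=}\sum_{j=1}^{h_{n-1}-1}(\omega_j-\omega_j')+A_nU,$$

where all variables on the right are independent and the $\omega_j,\omega_j'$ are standard exponentials. The sum over $j$ has variance asymptotic to $N_n$. Moreover,

$$\frac{A_n}{r_n}\to1,\qquad\frac{\Gamma_n}{N_n}\to1,\qquad\frac{nr_n}{N_n}\to\frac m2,\qquad\frac{N_n}{r_n^2}\to\mathbf 1_{\{m=2\}},$$

the first two limits holding in probability. The classical central limit theorem now gives the announced limit law.

By symmetry, $\mathbb EZ_n(t)=0$. Fekete points are distinct, so any limit point of $(\tau_n)$ is carried by the two accumulation points $(\pm1,0)$ of $E$. By Section 4.4, it gives mean zero to $t$. Thus $\tau_n\to\frac12(\delta_{(1,0)}+\delta_{(-1,0)})$.

(ii) Choose a sequence $\theta_n\in\{0,1\}$ with no Cesàro limit. Let $x_0=0$ and $x_1=1$. For $n\ge2$, choose distinct points $x_n\in(0,1)$ with $|x_n-\theta_n|\le\varepsilon_n$, where $\varepsilon_n\downarrow0$. The set $E=\{x_n:n\ge0\}$ is compact.

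Use the Lagrange coordinates of the nodes $x_0,\dots,x_n$. If $\varepsilon_{n+1}$ is small enough given these nodes, the uniform law on $M_n$ is within $1/n$ in total variation of the uniform law on the standard simplex. Hence

$$\mathbb E\int x\,d\mu_n(x)=\frac1{n+1}\sum_{j=0}^nx_j+o(1),$$

which has no limit. By Theorem 2.4, there is no LDP. □

4.7. *Proof of Theorem* 3.1. The ratio $p_n(c)=\operatorname{vol}M_n(c)/\operatorname{vol}M_n$ is the density of $Z_n^{(k)}=c^{(k)}(\mu_n)$. By the contraction principle, $(Z_n^{(k)})$ satisfies an LDP with rate function $I_k$.

Let $c_1,c_2\in M_k$ and $0<\varepsilon<1$. By convexity of $M_n$, the section over $(1-\varepsilon)c_1+\varepsilon c_2$ contains a translate of $(1-\varepsilon)M_n(c_1)$. So

$$p_n\big((1-\varepsilon)c_1+\varepsilon c_2\big)\ge(1-\varepsilon)^Np_n(c_1).$$

Set
$$A=(1-\varepsilon)c+\varepsilon M_k,\qquad A'=\{c_1\in M_k:c\in(1-\varepsilon)c_1+\varepsilon M_k\}.$$
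Integrating the last inequality over these two sets gives

$$(1-\varepsilon)^N\,\frac{\mathbb P(Z_n^{(k)}\in A')}{\operatorname{vol}M_k}\le p_n(c)\le(1-\varepsilon)^{-N}\,\frac{\mathbb P(Z_n^{(k)}\in A)}{\operatorname{vol}A}.$$

Since $c$ is an interior point, $A'$ is a neighborhood of $c$. The set $A$ is closed and shrinks to $c$ as $\varepsilon\to0$. Apply the LDP, then let $\varepsilon\to0$ and use the lower semicontinuity of $I_k$. □
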